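\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\ta}{\theta}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}

\title{Global well-posedness for the 2-D Boussinesq system\\ with large viscosity variation and fractional dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
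We prove global well-posedness for the Boussinesq system in $\R^2$ with temperature-dependent viscosity and thermal dissipation $|D|^\alpha$, without assuming that the viscosity is close to a constant. For $1\le\alpha<2$ the viscosity may be any smooth positive function of the temperature. For $0<\alpha<1$ it suffices that the ratio of its extreme values be less than $\big(\frac{3+(1-\alpha)^2}{4(1-\alpha)}\big)^2$, which exceeds $49/9$ for $\alpha>2/3$ and tends to infinity as $\alpha\to1$. This extends theorems of Abidi and Zhang, of Zhai, Dong and Chen, and of Dong, Ye and Zhai.
\end{abstract}

\section{Introduction and the main results}

We consider the following Cauchy problem in $\R^2$:
\begin{equation}\label{B}
\left\{\begin{aligned}
&\p_t\ta+u\cdot\na\ta+|D|^\alpha\ta=0,\\
&\p_tu+u\cdot\na u-\dv(2\mu(\ta)d(u))+\na\Pi=\ta e_2,\\
&\dv u=0,\\
&(\ta,u)|_{t=0}=(\ta_0,u_0).
\end{aligned}\right.
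\end{equation}
The unknowns are the temperature $\ta$, the velocity $u$ and the pressure $\Pi$. We write $d(u)=(\na u+\na u^T)/2$, $e_2=(0,1)$ and $|D|^\alpha=(-\Delta)^{\alpha/2}$. Our standing assumptions are
\[
0<\alpha<2,\qquad \mu\in C^\infty(\R),\qquad \mu>0 .
\]

Boussinesq systems describe flows driven by buoyancy, and in many fluids the viscosity changes by a large factor with the temperature. When the thermal diffusion is of second order, large variations are known to be harmless. Wang and Zhang \cite{WZ} proved global regularity in that case, and He and Liao \cite{HL} treated data of low Sobolev regularity. When there is no thermal diffusion, the problem with large data and large variation is open. Liao and Zimmermann \cite{LZ} allow large jumps of a transported viscosity, but their global result requires a smallness condition on the data. For the related density-dependent equations, the regularity results of Desjardins \cite{De} and the recent ones of Peng and Wang \cite{PW} assume a nearly constant viscosity.

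System \eqref{B} lies between these two cases. Abidi and Zhang \cite{AZ} proved its global well-posedness for the critical power $\alpha=1$ under the hypothesis
\begin{equation}\label{small}
\|\mu(\cdot)-1\|_{L^\infty}\le\e_0,\qquad \e_0\ \text{sufficiently small}.
\end{equation}
Zhai, Dong and Chen \cite{ZDC} reached $2/3<\alpha\le1$, and Dong, Ye and Zhai \cite{DYZ} then reached every $\alpha>0$, in both cases under \eqref{small}. Without \eqref{small}, \cite{DYZ} gives a conditional regularity criterion in terms of the velocity. We know of no global regularity theorem for general data without \eqref{small}, even for $\alpha=1$.

We remove \eqref{small} for $\alpha\ge1$, and replace it by an explicit, non-perturbative condition for $\alpha<1$. Set
\[
I=[\operatorname{ess\,inf}\ta_0,\operatorname{ess\,sup}\ta_0],\qquad
\mu_*=\min_I\mu,\qquad \mu^*=\max_I\mu,\qquad K=\mu^*/\mu_*,
\]
and
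\begin{equation}\label{lambdaK}
\la_K=2\sqrt K-\sqrt{4K-3}\in(0,1],\qquad\text{so that}\qquad \sqrt K=\frac{3+\la_K^2}{4\la_K}.
\end{equation}
A \emph{weak solution} is a distributional solution of \eqref{B} such that, for all $T>0$,
\[
\ta\in L^\infty_T(L^2\cap L^\infty)\cap L^2_T(H^{\alpha/2}),\qquad u\in L^\infty_T(L^2)\cap L^2_T(H^1).
\]

\begin{theorem}\label{main}
Let $\ta_0\in L^2\cap L^\infty$, and let $u_0\in L^2$ be divergence free. If $0<\alpha<1$, assume that
\begin{equation}\label{cond}
K<K_\alpha:=\Big(\frac{3+(1-\alpha)^2}{4(1-\alpha)}\Big)^2 .
\end{equation}
If $1\le\alpha<2$, no condition on $K$ is imposed.
\begin{enumerate}
\item[(i)] System \eqref{B} has a global weak solution with
\[
(\ta,u)\in C([0,\infty);L^2)\cap C^\infty((0,\infty);H^\infty).
\]
If the data belong to $H^s$ for some $s>2$, then $(\ta,u)\in L^\infty_T(H^s)$ for all $T$.
\item[(ii)] If $u_0\in B^0_{\infty,\infty}$ and $\ta_0\in C^\delta$ with $\max\{0,1-\alpha\}<\delta<1$, then for all $T$
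\begin{equation}\label{nearzero}
\sup_{0<t\le T}\Big(t^{1/2}\|\na u(t)\|_{L^\infty}+\|\ta(t)\|_{C^\delta}+t^{(1-\delta)/\alpha}\|\na\ta(t)\|_{L^\infty}\Big)<\infty,
\end{equation}
and there is no other weak solution with the same data.
\item[(iii)] Let $\ta_0\in\dot H^{-s_0}$ with $0<s_0\le2$. If $\alpha<1$, or if $\alpha=1$ and $\ta_0\in L^q$ for some $1<q<2$, then
\begin{equation}\label{decay}
\|\ta(t)\|_{L^2}\le C\w{t}^{-s_0/\alpha}.
\end{equation}
\end{enumerate}
\end{theorem}

We do not know whether solutions stay smooth when $\alpha<1$ and $K\ge K_\alpha$. In that case we prove the following weaker statement.

\begin{theorem}\label{second}
Let $0<\alpha<1$, let $\ta_0\in L^2\cap L^\infty$, and let $u_0\in L^2$ be divergence free. Whatever the value of $K$, system \eqref{B} has a global weak solution such that $u\in L^\infty_{loc}((0,\infty);C^\beta)$ for all $0<\beta<\la_K$, and $(\ta,u)\in C^\infty((T_*,\infty);H^\infty)$ with $T_*=C(\alpha,\mu)\|\ta_0\|_{L^2}^\alpha$.
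\end{theorem}

\begin{remark}
The number $K_\alpha$ is greater than $1$ and increases with $\alpha$. For instance $K_{1/2}=169/64$, $K_{2/3}=49/9$, $K_{0.9}>56$ and $K_{0.99}>5625$. In the setting of \cite{ZDC}, where $\mu\ge1$ and $\alpha>2/3$, one may therefore take $\e_0=40/9$ for existence, uniqueness and decay.

The data of \cite{ZDC} satisfy the hypotheses of all three parts of Theorem \ref{main}. Indeed $H^1\subset B^0_{\infty,\infty}$ and $B^{\alpha/2}_{p,\infty}\subset C^{\alpha/2-2/p}$, and $p>8/(3\alpha-2)$ gives $\alpha/2-2/p>(2-\alpha)/4>1-\alpha$. Parts (i) and (ii) need no low-frequency assumption on $\ta_0$. We do not track the particular Besov and global-in-time norms listed in \cite{ZDC}.
\end{remark}

\begin{remark}
The hypothesis of Theorem \ref{main} says exactly that $\alpha+\la_K>1$. A drift in $C^\beta$ with $\beta>1-\alpha$ is known to regularize the temperature \cite{CW,Si}. The main task is therefore to show that $u\in C^\beta$ for all $\beta<\la_K$, with no information on the modulus of continuity of $\mu(\ta)$. This is Proposition \ref{holder}, the main new estimate of the paper.

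The $H^1$ estimate of \cite{AZ,ZDC} uses an $L^4$ bound for the gradient in the stationary Stokes system, which fails for large $K$ (see \cite{HLs} and \cite[Section 1.1.2]{LZ}). Ellipticity alone is not expected to suffice either, since planar parabolic systems with bounded measurable coefficients can blow up \cite{Mo}. We use the fact that the material derivative of $\mu(\ta)$ is square integrable. At all but a bounded number of parabolic scales, a change of variables close to the identity then makes the viscosity almost independent of time outside a small set. As a result $u$ inherits the H\"older exponent of the stationary problem.
\end{remark}

Section 2 collects classical tools and proves weighted estimates for the stationary Stokes system. Section 3 contains the a priori estimates, and Section 4 the proofs of the theorems.

\medskip
\noindent\textbf{Notations.} We write $\w{x}=(1+|x|^2)^{1/2}$, $H^\infty=\bigcap_sH^s$ and $L^q_T(X)=L^q(0,T;X)$. The Leray projector is $\PP$. Our conventions are $(\na v)_{ij}=\p_jv_i$ and $(\dv H)_i=\sum_j\p_jH_{ij}$. For $0\le s\le1$ we put $[f]_s=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^s$, and $\|f\|_{C^s}=\|f\|_{L^\infty}+[f]_s$ for $0<s<1$. Constants that depend on $T$ are nondecreasing in $T$.

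\section{Preliminaries}

Let $\Delta_j$, $j\ge-1$, be the inhomogeneous Littlewood--Paley blocks \cite{BCD}. For $j\ge0$ we have $\Delta_jf=h_j*f$ with $h_j=4^jh(2^j\cdot)$, where $h$ is a real Schwartz function with spectrum in $\{3/4\le|\xi|\le8/3\}$. The norm $\|f\|_{B^s_{\infty,\infty}}=\sup_j2^{js}\|\Delta_jf\|_{L^\infty}$ is equivalent to $\|f\|_{C^s}$ for $0<s<1$. Bernstein's inequality gives $\|\na f\|_{L^\infty}\le C\sum_j2^j\|\Delta_jf\|_{L^\infty}$.

\begin{lemma}[see \cite{KP,BCD}]\label{KP}
Let $s>0$ and $f,g\in H^\infty$. Then
\begin{gather*}
\|\w{D}^s(fg)-f\w{D}^sg\|_{L^2}\le C\big(\|\na f\|_{L^\infty}\|g\|_{H^{s-1}}+\|f\|_{H^s}\|g\|_{L^\infty}\big),\\
\|f^2\|_{\dot H^s}\le C\|f\|_{L^\infty}\|f\|_{\dot H^s},\qquad
\|\mu(f)-\mu(0)\|_{H^s}\le C(s,\mu,\|f\|_{L^\infty})\|f\|_{H^s}.
\end{gather*}
\end{lemma}

\begin{lemma}[see \cite{St,CD}]\label{CZ}
(i) Let $1<q<\infty$ and $0\le a<2$. A Fourier multiplier on $\R^2$ whose symbol is homogeneous of degree zero and smooth away from the origin is bounded on $L^q(|x|^{-a}dx)$ and on $L^q(\w{x}^{-a}dx)$.

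(ii) The Hardy--Littlewood maximal operator $\mathsf M$ is bounded on $L^2$. For $v\in C^1$ and all $x,y$,
\[
|v(x)-v(y)|\le C|x-y|\big(\mathsf M|\na v|(x)+\mathsf M|\na v|(y)\big).
\]
\end{lemma}

Fix $0<\la<\la_K$ and put
\[
\om(x)=\w{x}^{-2\la},\qquad L^2_\om=L^2(\om\,dx),\qquad \|f\|_\om=\|f\|_{L^2_\om}.
\]
We have $|\na\om|\le2\om$, and $\om(x)\le C\om(y)$ when $|x-y|\le2$. For a matrix field $H\in L^2$ let $\pi_H=\Delta^{-1}\dv\dv H$. A divergence-free field $v\in H^1$ satisfies $\na v=2\na\Delta^{-1}\dv d(v)$. Hence, by Lemma \ref{CZ},
\begin{equation}\label{korn}
\PP\dv H=\dv(H-\pi_H\Id),\qquad \|\pi_H\|_\om\le C\|H\|_\om,\qquad \|\na v\|_\om\le C\|d(v)\|_\om .
\end{equation}

The exponent $\la_K$ comes from the next lemma. Let $\p=(\p_1-i\p_2)/2$ and $\bar\p=(\p_1+i\p_2)/2$. Let $\mathcal T$ be the unitary multiplier on $L^2(\R^2;\mathbb C)$ defined by $\mathcal T\bar\p^2=\p^2$, that is, the square of the Beurling transform.

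\begin{lemma}\label{beurling}
If $f$ and $|x|^{-\la}f$ belong to $L^2$, then
\[
\||x|^{-\la}\mathcal Tf\|_{L^2}\le m_\la\||x|^{-\la}f\|_{L^2},\qquad m_\la=\frac{(1+\la)(3+\la)}{(1-\la)(3-\la)} .
\]
\end{lemma}

\begin{proof}
First let $f=\bar\p^2F$ with $F\in C_c^\infty(\R^2\setminus\{0\})$. In polar coordinates, expand $r^{-1-\la}F$ in a Fourier integral in $\log r$ and a Fourier series in $\phi$. This writes $F$ as a superposition of the functions $r^{1+\zeta}e^{ik\phi}$ with $\operatorname{Re}\zeta=\la$ and $k\in\mathbb Z$. We have
\begin{align*}
4\p^2(r^{1+\zeta}e^{ik\phi})&=(\zeta+k+1)(\zeta+k-1)\,r^{\zeta-1}e^{i(k-2)\phi},\\
4\bar\p^2(r^{1+\zeta}e^{ik\phi})&=(\zeta-k-1)(\zeta-k+1)\,r^{\zeta-1}e^{i(k+2)\phi}.
\end{align*}
By Plancherel's theorem the inequality holds with the constant $\sup_{\zeta,k}q_{k+1}q_{k-1}$, where $q_n=|\zeta+n|/|\zeta-n|$. For $n\le0$ we have $q_n\le1$. For $n\ge1$ we have $q_n\le(n+\la)/(n-\la)$, which decreases with $n$. So the supremum is at most $m_\la$.

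By Lemma \ref{CZ}, it remains to show that such $f$ are dense in $L^2(|x|^{-2\la}dx)$. If $G\in L^2(|x|^{2\la}dx)$ annihilates them, then $\bar\p^2G=0$ away from the origin. The $k$-th angular Fourier coefficient of $G$ is then $c_1r^k+c_2r^{k+2}$, which belongs to $L^2((0,\infty);r^{1+2\la}dr)$ only if it vanishes. Thus $G=0$.
\end{proof}

In the rest of this section $\nu(x)$ is a measurable function with $\mu_*\le\nu\le\mu^*$, and constants depend only on $\mu_*,\mu^*,\la$. The next proof uses the Neumann series familiar from the Beltrami equation \cite{AIM}, in a form close to that of Eyre and Milton \cite{EM}. Power weights were used to obtain explicit H\"older exponents for systems by Koshelev \cite{Ko}. The $L^p$ part of the lemma is a known estimate of Meyers type, see \cite{LZ}.

\begin{lemma}\label{stokes}
There is $p=p(K)>2$ with the following property. Let $X=L^p$ or $X=L^2(|x|^{-2\la}dx)$. If $v\in H^1$ is divergence free, $F\in L^2\cap X$ and $\PP\dv(2\nu d(v)+F)=0$, then $\|\na v\|_X\le C\|F\|_X$.
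\end{lemma}

\begin{proof}
Dividing the equation by a constant, we may assume $\mu_*\mu^*=1$. Then $\kappa=(\nu-1)/(\nu+1)$ satisfies
\[
|\kappa|\le\kappa_0=\frac{\sqrt K-1}{\sqrt K+1}.
\]
Since $\la<\la_K$, we have $(m_\la+1)/(m_\la-1)=(3+\la^2)/(4\la)>\sqrt K$, that is, $\kappa_0m_\la<1$. By the Riesz--Thorin theorem, $\kappa_0\|\mathcal T\|_{L^p\to L^p}<1$ for some finite $p>2$. So $\kappa_0\|\mathcal T\|_{X\to X}<1$ for both choices of $X$.

Identify a symmetric trace-free matrix $A$ with $A_{11}+iA_{12}$, and regard $L^2(\R^2;\mathbb C)$ as a real Hilbert space. With $\na^\perp=(-\p_2,\p_1)$ we have $d(\na^\perp\psi)=2i\bar\p^2\psi$ for real $\psi$. The map $Jf=\overline{\mathcal Tf}$ is a real-linear isometry and $J\bar\p^2G=\bar\p^2\bar G$. Hence $J$ is an orthogonal reflection. It equals $-1$ on the closure $\mathcal S$ of $\{d(\varphi):\varphi\in H^1,\ \dv\varphi=0\}$ and $+1$ on $\mathcal S^\perp$.

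For such $\varphi$, the identity $\na\varphi=2\na\Delta^{-1}\dv d(\varphi)$ gives $\int F:\na\varphi=2\int f:d(\varphi)$. Here $f\in L^2$ is symmetric and trace free, and $\|f\|_X\le C\|F\|_X$ by Lemma \ref{CZ}. The equation says that $\nu d(v)+f\in\mathcal S^\perp$. Therefore $G=(\nu+1)d(v)+f$ satisfies $JG=(\nu-1)d(v)+f$, or equivalently
\[
G=J(\kappa G)+J((1-\kappa)f).
\]
The Neumann series for this equation converges both in $L^2$ and in $X$. Thus $\|G\|_X\le C\|f\|_X$, which bounds $d(v)$, and then $\na v$, in $X$.
\end{proof}

From now on $p$ is the exponent of Lemma \ref{stokes}.

\begin{lemma}\label{local}
Let $z\in H^1$ be divergence free and suppose that $f=\PP\dv(2\nu d(z))\in L^2$. Then
\[
\|\om^{1/2}\na z\|_{L^p}+\||x|^{-\la}\na z\|_{L^2}\le C\big(\|\na z\|_\om+\|f\|_\om\big).
\]
\end{lemma}

\begin{proof}
By \eqref{korn}, $f=\dv\sigma$ with $\sigma=2\nu d(z)-\pi\Id$ and $\|\sigma\|_\om\le C\|\na z\|_\om$. We claim that for every $y$
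\begin{equation}\label{loc}
\|\na z\|_{L^p(B_1(y))}+\||x-y|^{-\la}\na z\|_{L^2(B_1(y))}\le C\|(\na z,\sigma,f)\|_{L^2(B_2(y))}.
\end{equation}
We may take $y=0$. On $B_2$, write $z$ minus its mean as $\na^\perp\psi$ with $\|\psi\|_{H^2(B_2)}\le C\|\na z\|_{L^2(B_2)}$. Let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_1$, and put $v=\na^\perp(\chi\psi)$. Then $R=d(v)-\chi d(z)$ satisfies $\|R\|_{H^1}\le C\|\na z\|_{L^2(B_2)}$.

The field $\dv(\chi\sigma)=\chi f+\sigma\na\chi$ belongs to $L^2(B_2)$ and has mean zero. By Bogovskii's theorem it equals $\dv F_1$ for some $F_1\in H^1_0(B_2)$ with $\|F_1\|_{H^1}\le C\|(\sigma,f)\|_{L^2(B_2)}$. Now
\[
\dv(2\nu d(v)-\chi\pi\Id)=\dv(F_1+2\nu R)\quad\text{in }\R^2 .
\]
The field $F_1+2\nu R$ is supported in $B_2$, and its $L^q$ norm is controlled by the right side of \eqref{loc} for every $q<\infty$. The same is then true of its norm in both spaces $X$, and Lemma \ref{stokes} gives \eqref{loc}.

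To bound $\|\om^{1/2}\na z\|_{L^p}$, square \eqref{loc}, multiply by $\om(y)$, sum over $y\in\mathbb Z^2$ and use $\ell^2\subset\ell^p$. To bound $\||x|^{-\la}\na z\|_{L^2}$, use \eqref{loc} with $y=0$, and $|x|^{-2\la}\le2\om$ outside $B_1$.
\end{proof}

\section{The key a priori estimates}

We work with a regularized system. For $0<\eta\le1$ let $\LL=|D|^\alpha+\eta|D|$, and consider
\begin{equation}\label{Beta}
\p_t\ta+u\cdot\na\ta+\LL\ta=0,\qquad
\p_tu=\PP\{\dv(2\mu(\ta)d(u))-u\cdot\na u+\ta e_2\},\qquad \dv u=0 .
\end{equation}
Recall that
\[
\LL f(x)=\mathrm{p.v.}\int(f(x)-f(x-y))k(y)\,dy,\qquad k(y)=c_\alpha|y|^{-2-\alpha}+\eta c_1|y|^{-3}.
\]
In Subsections 3.1 and 3.3, $(\ta,u)\in C^\infty([0,T];H^\infty)$ solves \eqref{Beta}, and $\ta_0$ takes its values in a compact interval $I$, from which $\mu_*,\mu^*,K$ are computed. Constants do not depend on $\eta$ unless we say so. We first prove energy estimates, then the H\"older estimate for $u$, and finally estimates for derivatives.

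\subsection{The basic energy estimates for $\ta$ and $u$}

By the maximum principle \cite{CC}, $\ta$ takes its values in $I$ and its $L^q$ norms do not increase. The energy identities give
\begin{equation}\label{energy}
\begin{gathered}
\|\ta(t)\|_{L^2}^2+2\int_0^t(\LL\ta,\ta)_{L^2}\,dt'=\|\ta_0\|_{L^2}^2,\\
\|u\|_{L^\infty_t(L^2)}+\|\na u\|_{L^2_t(L^2)}\le C\big(\|u_0\|_{L^2}+\|\ta\|_{L^1_t(L^2)}\big).
\end{gathered}
\end{equation}
The first estimate below controls the material derivative of the viscosity. It is a version of \cite[Proposition 3.3]{ZDC} without logarithmic loss. The second follows the argument of C\'ordoba and C\'ordoba \cite{CC}.

\begin{proposition}\label{basic}
We have
\begin{gather}
\int_0^Tt\|\LL\ta\|_{L^2}^2\,dt\le\|\ta_0\|_{L^2}^2+CT\|\ta_0\|_{L^\infty}^2\|\na u\|_{L^2_T(L^2)}^2,\label{Ltheta}\\
\|\ta(t)\|_{L^\infty}\le C_\alpha t^{-1/\alpha}\|\ta_0\|_{L^2}.\label{sup}
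\end{gather}
\end{proposition}

\begin{proof}
Multiply the temperature equation by $\LL\ta$, symmetrize, and integrate by parts using $\dv u=0$:
\[
\frac12\frac d{dt}(\LL\ta,\ta)_{L^2}+\|\LL\ta\|_{L^2}^2
=\frac14\iint|\ta(x)-\ta(y)|^2\,(u(x)-u(y))\cdot\na k(x-y)\,dx\,dy .
\]
There is no contribution from the diagonal because $\alpha<2$. Since $|y||\na k(y)|\le4k(y)$, Lemma \ref{CZ}(ii) bounds the right side by $C\|\na u\|_{L^2}\|\Gamma\|_{L^2}$, where
\[
\Gamma(x)=\int|\ta(x)-\ta(y)|^2k(x-y)\,dy=2\ta\LL\ta-\LL(\ta^2).
\]
By Lemma \ref{KP}, $\|\Gamma\|_{L^2}\le C\|\ta_0\|_{L^\infty}\|\LL\ta\|_{L^2}$. Hence
\[
\frac d{dt}(\LL\ta,\ta)_{L^2}+\|\LL\ta\|_{L^2}^2\le C\|\ta_0\|_{L^\infty}^2\|\na u\|_{L^2}^2 .
\]
Multiplying by $t$ and using \eqref{energy} gives \eqref{Ltheta}.

The function $m(t)=\|\ta(t)\|_{L^\infty}$ is Lipschitz. Suppose that it is differentiable at $t$ and that $\ta(t,x_0)=m(t)>0$; a negative minimum is treated in the same way. Then $m'(t)=\p_t\ta(t,x_0)=-\LL\ta(t,x_0)$. The integrand defining $\LL\ta(t,x_0)$ is nonnegative. Keeping only the region $|y|>R$, we get
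\[
m'\le-cmR^{-\alpha}+C\|\ta_0\|_{L^2}R^{-1-\alpha}.
\]
Take for $R$ a large multiple of $\|\ta_0\|_{L^2}/m$. Then $m'\le-cm^{1+\alpha}\|\ta_0\|_{L^2}^{-\alpha}$, which gives \eqref{sup}.
\end{proof}

\begin{proposition}\label{propdecay}
Under the hypotheses of Theorem \ref{main}(iii), estimate \eqref{decay} holds. The constant depends only on $\alpha,s_0,\mu_*$, on $\|(\ta_0,u_0)\|_{L^2}$ and $\|\ta_0\|_{\dot H^{-s_0}}$, and, if $\alpha=1$, on $q$ and $\|\ta_0\|_{L^q}$.
\end{proposition}

\begin{proof}
We use Schonbek's Fourier splitting \cite{Sc}, as in \cite{AZ,ZDC}. Duhamel's formula gives $|\hat\ta(t,\xi)|\le|\hat\ta_0(\xi)|+C|\xi|Q(t)$, where $Q(t)=\|u\ta\|_{L^1_t(L^1)}$. Hence, for every $R>0$,
\[
\frac d{dt}\|\ta\|_{L^2}^2+2R^\alpha\|\ta\|_{L^2}^2\le CR^\alpha\big(R^{2s_0}+R^4Q(t)^2\big).
\]
Take $R^\alpha=n/(1+t)$ with $n>2/\alpha$, multiply by $(1+t)^{2n}$ and integrate. This yields
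\begin{equation}\label{split}
\|\ta(t)\|_{L^2}\le C\w{t}^{-s_0/\alpha}+C\w{t}^{-2/\alpha}Q(t).
\end{equation}
Call $a\ge0$ admissible if $\|\ta(t)\|_{L^2}\le C\w{t}^{-a}$. If $a<1$ is admissible, then $Q\le C\w{t}^{2-2a}$ by \eqref{energy}, so $\min\{s_0/\alpha,\,2a+2/\alpha-2\}$ is admissible.

For $\alpha<1$ we start this iteration at $a=0$. For $\alpha=1$, the Gagliardo--Nirenberg inequality and \eqref{energy} give $Q\le\|\ta_0\|_{L^q}\|u\|_{L^1_t(L^{q'})}\le C\w{t}^{5/2-1/q}$, so we start at $a=\min\{s_0,1/q-1/2\}>0$. If the value $a=1$ occurs, we decrease it slightly. After finitely many steps, either $s_0/\alpha$ or some $a>1$ is admissible. In the second case $Q$ is bounded, and \eqref{split} gives \eqref{decay}.
\end{proof}

\subsection{The H\"older estimate for $u$}

This subsection does not use the temperature equation. Let $u,f\in C^\infty([0,T];H^\infty)$, and let $\nu(t,x)$ be smooth with bounded derivatives and $\mu_*\le\nu\le\mu^*$. Assume that
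\begin{equation}\label{NS}
\p_tu=\PP\{\dv(2\nu d(u))-u\cdot\na u+f\},\qquad\dv u=0,\qquad \p_t\nu+u\cdot\na\nu=g .
\end{equation}
The case $g=0$ of a freely transported viscosity is included.

\begin{proposition}\label{holder}
Suppose that
\[
\|u\|_{L^\infty_T(L^2)}+\|\na u\|_{L^2_T(L^2)}+\|f\|_{L^\infty_T(L^2)}+\|g\|_{L^2_T(L^2)}\le M .
\]
Then for $0<\beta<\la_K$ and $0<\tau\le t\le T$,
\[
\|u(t)\|_{C^\beta}\le C(\mu_*,\mu^*,\beta,\tau,M).
\]
\end{proposition}

Fix $\la\in(\beta,\la_K)$, and let $\om$ be the corresponding weight. For a time interval $S$ put
\[
\mathcal M(S)=\int_S\int_{\R^2}\big(|u|^4+|\na u|^2+|g|^2\big)\,dx\,dt .
\]
By Ladyzhenskaya's inequality, $\mathcal M([0,T])\le C(M^2+M^4)$. We need four lemmas. In all of them $T\le1$, and the constants depend only on $\mu_*,\mu^*,\la$. We write
\[
N=\|\na u(0)\|_\om,\qquad \|v\|_{E}=\|v\|_{L^\infty_T(L^2_\om)}+\|\na v\|_{L^2_T(L^2_\om)} .
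\]

\begin{lemma}\label{wenergy}
Let $v\in C^1([0,T];H^\infty)$ be divergence free, with $v(0)=0$ and
\begin{equation}\label{veq}
\p_tv=\PP\{\dv(2\nu d(v)+F)-u\cdot\na v+f_1+f_2\}.
\end{equation}
Then
\[
\|v\|_E\le Ce^{C\mathcal M([0,T])}\big(\|F\|_{L^2_T(L^2_\om)}+\|f_1\|_{L^2_T(L^2_\om)}+\|\om^{1/2}f_2\|_{L^{4/3}_T(L^{4/3})}\big).
\]
In particular,
\begin{equation}\label{crude}
\|u-u(0)\|_E\le Ce^{C\mathcal M([0,T])}\big(N+\|f\|_{L^\infty_T(L^2)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{veq} by $\om v$. With $H=2\nu d(v)+F$,
\[
\int\om v\cdot\PP\dv H=-\int\om H:\na v-\int v\cdot(H-\pi_H\Id)\na\om .
\]
By Lemma \ref{CZ}, $\PP$ is bounded on $L^2_\om$ and on $L^{4/3}(\om^{2/3}dx)$. Using \eqref{korn} and $|\na\om|\le2\om$, we obtain
\begin{align*}
\frac d{dt}\|v\|_\om^2+c\|\na v\|_\om^2\le{}&C\big(\|v\|_\om^2+\|F\|_\om^2+\|f_1\|_\om^2\big)\\
&+C\big(\|u\|_{L^4}\|\na v\|_\om+\|\om^{1/2}f_2\|_{L^{4/3}}\big)\|\om^{1/2}v\|_{L^4}.
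\end{align*}
Ladyzhenskaya's inequality gives $\|\om^{1/2}v\|_{L^4}^2\le C\|v\|_\om(\|v\|_\om+\|\na v\|_\om)$. So the term containing $u$ is at most $\frac c2\|\na v\|_\om^2+C(1+\|u\|_{L^4}^4)\|v\|_\om^2$, and $\|\om^{1/2}v\|_{L^4_T(L^4)}\le C\|v\|_E$. The first claim follows from Gronwall's and Young's inequalities. For \eqref{crude}, take $v=u-u(0)$, $F=2\nu d(u(0))$, $f_1=f$ and $f_2=-u\cdot\na u(0)$.
\end{proof}

Next we freeze the viscosity. Let $\nu_0=\nu(0,\cdot)$, and let $z\in C^\infty([0,T];H^\infty)$ solve the linear problem
\begin{equation}\label{frozen}
\p_tz=\PP\dv(2\nu_0d(z)),\qquad z(0)=u(0).
\end{equation}
By \eqref{korn}, $\p_tz=\dv\sigma$ with $\sigma=2\nu_0d(z)-\pi\Id$ and $\|\sigma\|_\om\le C\|\na z\|_\om$.

\begin{lemma}\label{lemfrozen}
The function
\[
n(t)=\|\na z\|_\om+\|\p_tz\|_\om+\|\om^{1/2}\na z\|_{L^p}+\||x|^{-\la}\na z\|_{L^2}
\]
satisfies $\|n\|_{L^2(0,T)}\le CN$ and $n(t)\le Ct^{-1/2}N$.
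\end{lemma}

\begin{proof}
Multiplying \eqref{frozen} by $\om\p_tz$ gives
\[
\|\p_tz\|_\om^2+\frac d{dt}\int\om\nu_0|d(z)|^2=-\int\p_tz\cdot\sigma\na\om\le C\|\na z\|_\om\|\p_tz\|_\om .
\]
By \eqref{korn} and Gronwall's lemma, $\|\na z\|_{L^\infty_T(L^2_\om)}+\|\p_tz\|_{L^2_T(L^2_\om)}\le CN$. The field $\p_tz$ solves the same equation as $z$. Multiplying that equation by $\om\p_tz$, as in the previous proof, gives $\frac d{dt}\|\p_tz\|_\om^2\le C\|\p_tz\|_\om^2$. Hence
\[
t\|\p_tz(t)\|_\om^2\le C\int_0^t\|\p_tz\|_\om^2\,dt'\le CN^2 .
\]
Lemma \ref{local} bounds the last two terms of $n$ by the first two.
\end{proof}

We would like to transport $z$ by the flow of $u$, but we have no Lipschitz bound for that flow. We therefore modify it on a small set. The first step of the proof is the maximal function estimate of Crippa and De Lellis \cite{CD}.

\begin{lemma}\label{flow}
Let $0<\e\le1$ and $\mathcal M([0,T])\le\e^6$. There are a set $A\subset\R^2$ with $|A|\le C\e^2$, and a smooth field $V(t,a)$ that is bounded together with all its derivatives, such that $Z(t,a)=a+\int_0^tV(t',a)\,dt'$ satisfies
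\begin{gather}
|Z(t,a)-a|\le\e,\qquad|\na Z-\Id|\le C\e,\qquad\|V\|_{L^4_T(L^4)}\le C\e,\label{Z1}\\
|\nu(t,Z(t,a))-\nu_0(a)|\le2\e\qquad\text{for }a\notin A,\ 0\le t\le T.\label{Z2}
\end{gather}
\end{lemma}

\begin{proof}
Let $X(t,a)$ be the flow of $u$, and let $G=\mathsf M|\na u|+|g|$. Define $A$ as the set of points $a$ at which at least one of the inequalities
\[
\int_0^TG(t,X(t,a))^2\,dt\le\e^2,\qquad\int_0^T|u(t,X(t,a))|^4\,dt\le\e^4
\]
fails. Since $X(t,\cdot)$ preserves measure, Chebyshev's inequality gives $|A|\le C\e^2$. For $a\notin A$, the last equation in \eqref{NS} gives $|\nu(t,X(t,a))-\nu_0(a)|\le\e$.

Let $a,b\notin A$. By Lemma \ref{CZ}(ii),
\[
|\p_tX(t,a)-\p_tX(t,b)|\le C\big(G(t,X(t,a))+G(t,X(t,b))\big)|X(t,a)-X(t,b)| .
\]
Gronwall's lemma gives $|X(t,a)-X(t,b)|\le C|a-b|$. Inserting this in the right side, we find that $a\mapsto\p_tX(\cdot,a)$ is $C\e$-Lipschitz from $\R^2\setminus A$ to the Hilbert space $L^2(0,T;\R^2)$. Its values lie in the closed convex set $\{W:\|W\|_{L^4(0,T)}\le\e\}$.

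Extend this map to $\R^2$ with the same Lipschitz constant by Kirszbraun's theorem, and compose it with the nearest-point projection onto that convex set, which is $1$-Lipschitz. We obtain a field $V$, equal to $u(t,X(t,a))$ for $a\notin A$, such that for all $a,b$
\begin{equation}\label{V}
\begin{gathered}
\|V(\cdot,a)\|_{L^4}\le\e,\qquad\|V(\cdot,a)-V(\cdot,b)\|_{L^2}\le C\e|a-b|,\\
\|V\|_{L^4_T(L^4)}^4\le\e^6+\e^4|A| .
\end{gathered}
\end{equation}
These bounds imply \eqref{Z1}. Since $Z=X$ for $a\notin A$, \eqref{Z2} holds with $\e$ in place of $2\e$.

Finally, extend $V$ by zero in time and mollify it in $(t,a)$. The bounds \eqref{V} are preserved, and the corresponding maps converge uniformly to $Z$ as the mollification parameter tends to zero. Since $\nu$ is uniformly continuous, \eqref{Z2} holds when that parameter is small enough.
\end{proof}

\begin{lemma}\label{compare}
Let $\gamma=1-2/p$. There is an absolute constant $\e_1>0$ such that, if $\e\le\e_1$ and $\mathcal M([0,T])\le\e^6$, then $Z(t,\cdot)$ has a smooth inverse $Y(t,\cdot)$, and
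\[
\|\na u-(\na z)\circ Y\|_{L^2_T(L^2_\om)}\le C\big(\e^\gamma N+\|f\|_{L^\infty_T(L^2)}\big).
\]
\end{lemma}

\begin{proof}
For small $\e$, \eqref{Z1} shows that $Z(t,\cdot)$ is a diffeomorphism of $\R^2$, and that $|Y-x|\le\e$ and $|\na Y-\Id|\le C\e$. In particular, composition with $Y$ is bounded on $L^4$ and on $L^2_\om$.

Put $w=z\circ Y$ and $\tilde z=\PP w$. Since $\na w=((\na z)\circ Y)\na Y$ and $\dv z=0$,
\[
|\na w-(\na z)\circ Y|+|\dv w|\le C\e|\na z|\circ Y .
\]
Also $\na(w-\tilde z)=\na^2\Delta^{-1}\dv w$. Lemma \ref{CZ} therefore gives
\begin{equation}\label{ztilde}
\|\na\tilde z-(\na z)\circ Y\|_\om\le C\e\|\na z\|_\om .
\end{equation}

Differentiating $w(t,Z(t,a))=z(t,a)$ in time gives $\p_tw+(V\circ Y)\cdot\na w=(\p_tz)\circ Y$. Piola's identity gives
\[
(\det\na Y)\,(\dv\sigma)\circ Y=\dv\big((\sigma\circ Y)\cof\na Y\big).
\]
Hence
\[
\p_t\tilde z=\PP\big\{\dv\big((\sigma\circ Y)\cof\na Y\big)+(1-\det\na Y)(\p_tz)\circ Y-(V\circ Y)\cdot\na w\big\}.
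\]
Subtract this from \eqref{NS} and use $\PP\na(\pi\circ Y)=0$. We find that $v=u-\tilde z$ vanishes at $t=0$ and solves \eqref{veq} with
\begin{align*}
F&=2\nu\big(d(\tilde z)-d(z)\circ Y\big)+2(\nu-\nu_0\circ Y)\,d(z)\circ Y+(\sigma\circ Y)(\Id-\cof\na Y),\\
f_1&=f-(1-\det\na Y)(\p_tz)\circ Y,\\
f_2&=(V\circ Y)\cdot\na w-u\cdot\na\tilde z .
\end{align*}
The first and third terms of $F$ are bounded in $L^2_\om$ by $C\e\|\na z\|_\om$. In the second term we substitute $x=Z(t,a)$, and use \eqref{Z2} outside $A$ and H\"older's inequality on $A$. This gives
\[
\|F\|_\om\le C\e\|\na z\|_\om+C|A|^{1/2-1/p}\|\om^{1/2}\na z\|_{L^p}\le C\e^\gamma n(t).
\]
Moreover $\|f_1\|_\om\le\|f\|_{L^2}+C\e n(t)$, and
\[
\|\om^{1/2}f_2\|_{L^{4/3}_T(L^{4/3})}\le C\|(V,u)\|_{L^4_T(L^4)}\|\na z\|_{L^2_T(L^2_\om)}\le C\e N .
\]
Lemmas \ref{wenergy} and \ref{lemfrozen} yield $\|v\|_E\le C(\e^\gamma N+\|f\|_{L^\infty_T(L^2)})$. Together with \eqref{ztilde}, this proves the lemma.
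\end{proof}

\begin{proof}[Proof of Proposition \ref{holder}]
Now $T$ is arbitrary again. Constants that also depend on $M$ are written $C_M$. Fix $t_0\in[\tau,T]$ and $x_0\in\R^2$. For $0<r\le r_0=\min\{1,\sqrt\tau\}$ define
\[
\Phi(r)=r\min_{t_0-r^2\le t\le t_0-r^2/2}\Big(\int|\na u(t,x)|^2\,\om\Big(\frac{x-x_0}r\Big)dx\Big)^{1/2}.
\]
Bounding the minimum by the mean gives $\Phi(r)\le\sqrt2M$. Let $0<\rho\le1/2$ and $0<\e\le\min\{\rho,\e_1\}$. We claim that
\begin{equation}\label{bad}
\Phi(\rho r)+\inf_{c\in\R^2}\|u(t_0)-c\|_{L^2(B_r(x_0))}\le C_M(\Phi(r)+r^2),
\end{equation}
and that, if $\mathcal M([t_0-r^2,t_0-\rho^2r^2/2])\le\e^6$, then
\begin{equation}\label{good}
\Phi(\rho r)\le C_1(\rho^{1+\la}+\e^\gamma)\Phi(r)+C_Mr^2,\qquad C_1=C_1(\mu_*,\mu^*,\la).
\end{equation}

To prove these claims, replace $(u,\nu,g,f)$ by $(ru,\nu,r^2g,r^3f)(t_0+r^2t,x_0+rx)$. This preserves \eqref{NS}, the quantity $\mathcal M$ on corresponding intervals, and the $L^2$ norm of $u$ on corresponding balls. It turns $\Phi(r)$ and $\Phi(\rho r)$ into $\Phi(1)$ and $\Phi(\rho)$, and the new force satisfies $\|f(t)\|_{L^2}\le Mr^2$. Let $t_1\in[-1,-1/2]$ realize the minimum in $\Phi(1)$. We apply the preceding lemmas with initial time $t_1$, so that $N=\Phi(1)$. Note that
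\begin{equation}\label{mean}
\Phi(\rho)^2\le2\int_{-\rho^2}^{-\rho^2/2}\!\!\int|\na u|^2\om(x/\rho)\,dx\,dt,\qquad\om(x/\rho)\le\om(x).
\end{equation}
Estimate \eqref{bad} follows from \eqref{crude} on $[t_1,0]$, from \eqref{mean}, and from Poincar\'e's inequality for $u(t_1)$ on $B_1$.

For \eqref{good}, apply Lemma \ref{compare} on $[t_1,-\rho^2/2]$. Since $|Z(t,a)-a|\le\rho$, we have
\[
\om(Z(t,a)/\rho)\le C\om(a/\rho)\le C\rho^{2\la}|a|^{-2\la}.
\]
For $t\ge-\rho^2$ we have $t-t_1\ge1/4$, so Lemma \ref{lemfrozen} gives
\[
\int|(\na z)\circ Y|^2\om(x/\rho)\,dx\le C\rho^{2\la}\||a|^{-\la}\na z\|_{L^2}^2\le C\rho^{2\la}N^2 .
\]
Inserting this and Lemma \ref{compare} in \eqref{mean} proves \eqref{good}.

We return to the original variables. Choose $\rho$, and then $\e$, so that $C_1(\rho^{1+\la}+\e^\gamma)\le\rho^{1+\beta}$. Put
\[
r_k=\rho^kr_0,\qquad a_k=r_k^{-1-\beta}\Phi(r_k),\qquad S_k=[t_0-r_k^2,\,t_0-r_{k+1}^2/2].
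\]
Each time belongs to at most two of the intervals $S_k$. Hence the number of indices with $\mathcal M(S_k)>\e^6$ is at most $2\e^{-6}\mathcal M([0,T])$. For these indices \eqref{bad} gives
\[
a_{k+1}\le C_M\rho^{-2}(a_k+r_k^{1-\beta}),
\]
and for all the others \eqref{good} gives
\[
a_{k+1}\le a_k+C_M\rho^{-2}r_k^{1-\beta}.
\]
Since $\sum_kr_k^{1-\beta}<\infty$, we conclude that $\sup_ka_k\le C(\mu_*,\mu^*,\beta,\tau,M)$. By \eqref{bad},
\[
\inf_c\|u(t_0)-c\|_{L^2(B_r(x_0))}\le Cr^{1+\beta}
\]
for $r=r_k$, hence for all $r\le r_0$, uniformly in $x_0$. Campanato's characterization of $C^\beta$ and the bound $\|u(t_0)\|_{L^2}\le M$ complete the proof.
\end{proof}

\subsection{The derivative estimates for $\ta$ and $u$}

We return to \eqref{Beta} and write $L(t)=\|\na u(t)\|_{L^\infty}$. The first lemma rests on the frequency-localized maximum principle of H.~Wang and Z.~Zhang \cite{HWZ}, of which we include a short proof.

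\begin{lemma}\label{lemtheta}
Let $0\le\beta,s\le1$, $j\ge0$ and $0\le t_1\le t\le T$. With $\ell_j=c(2^{j\alpha}+\eta2^j)$,
\begin{equation}\label{thetaj}
\|\Delta_j\ta(t)\|_{L^\infty}\le e^{-\ell_j(t-t_1)}\|\Delta_j\ta(t_1)\|_{L^\infty}
+C2^{j(1-\beta-s)}\int_{t_1}^te^{-\ell_j(t-t')}[u]_\beta[\ta]_s\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
The function $\ta_j=\Delta_j\ta$ solves $\p_t\ta_j+u\cdot\na\ta_j+\LL\ta_j=R_j$. Since $\dv u=0$,
\[
R_j(x)=\int\na h_j(x-y)\cdot(u(x)-u(y))\,(\ta(y)-\ta(x))\,dy,
\]
so $\|R_j\|_{L^\infty}\le C2^{j(1-\beta-s)}[u]_\beta[\ta]_s$.

Let $\phi$ be a real Schwartz function with integral $1$ and spectrum in $\{|\xi|\le1/2\}$, and let $\phi_j=4^j\phi(2^j\cdot)$. Then $\phi_j*\ta_j=0$, and $\ell_j|\phi_j|\le k$ if $c$ is small. At a point where $\ta_j(x_0)=\|\ta_j\|_{L^\infty}$, we get
\[
\ell_j\ta_j(x_0)=\ell_j\int\phi_j(y)\big(\ta_j(x_0)-\ta_j(x_0-y)\big)dy\le\LL\ta_j(x_0).
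\]
The same argument applies to $-\ta_j$. As in the proof of \eqref{sup}, it follows that $\frac d{dt}\|\ta_j\|_{L^\infty}+\ell_j\|\ta_j\|_{L^\infty}\le\|R_j\|_{L^\infty}$ for almost every $t$.
\end{proof}

\begin{lemma}\label{lemu}
For $0<s\le1$ and $0\le t_1<t\le T$,
\begin{equation}\label{Lip}
\begin{aligned}
L(t)\le{}&C\|u(t)\|_{L^2}+C(t-t_1)^{-1/2}\|u(t_1)\|_{B^0_{\infty,\infty}}\\
&+C\int_{t_1}^t\Big\{(t-t')^{-1+s/2}[\ta]_sL+(t-t')^{-1/2}\big(\|u\|_{L^\infty}L+\|\ta_0\|_{L^\infty}\big)\Big\}dt' ,
\end{aligned}
\end{equation}
where $C$ depends only on $s$, $\mu$ and $I$.
\end{lemma}

\begin{proof}
Let $j\ge0$ and $v=\Delta_ju$. Then $\p_tv=\dv(H-\pi_H\Id)+f_j$, where
\[
H=\Delta_j(2\mu(\ta)d(u))=2\mu(\ta)d(v)+R,\qquad f_j=\PP\Delta_j(\ta e_2-u\cdot\na u).
\]
The convolution formula for $\Delta_j$ gives
\[
\|R\|_{L^\infty}\le C2^{-js}[\ta]_sL,\qquad \|f_j\|_{L^\infty}\le C(\|u\|_{L^\infty}L+\|\ta_0\|_{L^\infty}).
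\]

For $0<\e\le1$ and $x_0\in\R^2$ let $\varpi(x)=\w{\e2^j(x-x_0)}^{-4}$, and let $\|\cdot\|_\varpi$ be the norm of $L^2(\varpi\,dx)$. We have $\varpi(x)\le4\w{2^j(x-y)}^4\varpi(y)$. So for a fixed Schwartz function $\phi$, convolution with $4^j\phi(2^j\cdot)$ is bounded in this norm, uniformly in $\e,j,x_0$. Since $v$ and $H$ have their spectrum in an annulus of size $2^j$, and $v=2\Delta^{-1}\dv d(v)$, it follows that
\[
\|\pi_H\|_\varpi\le C\|H\|_\varpi,\qquad c2^j\|v\|_\varpi\le\|d(v)\|_\varpi\le C2^j\|v\|_\varpi .
\]
Multiply the equation by $\varpi v$ and use $|\na\varpi|\le4\e2^j\varpi$:
\[
\frac12\frac d{dt}\|v\|_\varpi^2+(c-C\e)4^j\|v\|_\varpi^2\le C\big(2^j\|R\|_\varpi+\|f_j\|_\varpi\big)\|v\|_\varpi .
\]
Fix $\e$ so that $C\e\le c/2$. We have $|v(x_0)|\le C2^j\|v\|_\varpi$ by spectral localization, and $2^j\|G\|_\varpi\le C\|G\|_{L^\infty}$ for every $G$. Integrating in time and taking the supremum over $x_0$, we obtain
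\[
\|v(t)\|_{L^\infty}\le Ce^{-c4^j(t-t_1)}\|v(t_1)\|_{L^\infty}+C\int_{t_1}^te^{-c4^j(t-t')}\big(2^j\|R\|_{L^\infty}+\|f_j\|_{L^\infty}\big)dt' .
\]
Multiply by $2^j$ and sum, using $\sum_{j\ge0}2^{ja}e^{-c4^jt}\le Ct^{-a/2}$ for $a>0$ and $\|\na\Delta_{-1}u\|_{L^\infty}\le C\|u\|_{L^2}$.
\end{proof}

We also need the usual Sobolev estimate. Apply $\w{D}^s$, $s>0$, to \eqref{Beta} and take the scalar product with $\w{D}^s(\ta,u)$. By Lemma \ref{KP}, the commutators coming from $u\cdot\na\ta$, $u\cdot\na u$ and $\mu(\ta)d(u)$ are bounded in $L^2$ by $C\|\na(\ta,u)\|_{L^\infty}\|(\ta,u)\|_{H^s}$. The last one is paired with $d(\w{D}^su)$, which the viscous term absorbs. Since $\alpha/2\le1$, we get
\begin{equation}\label{Hs}
\frac d{dt}\|(\ta,u)\|_{H^s}^2+c\|(\ta,u)\|_{H^{s+\alpha/2}}^2\le C\big(1+\|\na(\ta,u)\|_{L^\infty}^2\big)\|(\ta,u)\|_{H^s}^2 .
\end{equation}

\begin{proposition}\label{smoothing}
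Assume that $\alpha+\la_K>1$. For $s>0$ and $0<\tau\le t\le T$,
\[
\|(\ta,u)(t)\|_{H^s}\le C\big(\alpha,\mu,I,s,\tau,T,\|(\ta_0,u_0)\|_{L^2}\big).
\]
Without the assumption $\alpha+\la_K>1$, the same bound holds with a constant that also depends on $\eta$.
\end{proposition}

\begin{proof}
We call a quantity \emph{controlled} if it obeys a bound of this type on $[\tau,T]$ for every $\tau>0$. System \eqref{NS} holds with $\nu=\mu(\ta)$, $f=\ta e_2$ and $g=-\mu'(\ta)\LL\ta$. By \eqref{energy}, \eqref{Ltheta} and Proposition \ref{holder} on $[\tau/2,T]$,
\begin{equation}\label{ubeta}
\|u\|_{C^\beta}\ \text{is controlled for every }0<\beta<\la_K .
\end{equation}
This holds for every $K$, uniformly in $\eta$.

Suppose that $\alpha+\la_K>1$, and choose $\beta<\la_K$ with $\varsigma=\alpha+\beta-1>0$. If $[\ta]_a$ is controlled for some $a\in[0,1]$, then \eqref{thetaj} with $t_1=\tau/2$ shows that $\sup_j2^{j(a+\varsigma)}\|\Delta_j\ta\|_{L^\infty}$ is controlled. Hence so is $[\ta]_{a'}$, with $a'=\min\{1,a+\varsigma/2\}$. Starting from $a=0$, we find after finitely many steps that $\|\na\ta\|_{L^\infty}$ is controlled. If $\alpha+\la_K\le1$, we use $\ell_j\ge c\eta2^j$ and argue in the same way with $\varsigma=\beta$.

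Now \eqref{Lip}, with $s=1$ and $t_1=\tau/2$, becomes
\[
L(t)\le C(t-t_1)^{-1/2}+C\int_{t_1}^t(t-t')^{-1/2}L(t')\,dt' .
\]
Iterating once and applying Gronwall's lemma shows that $L$ is controlled.

Finally, suppose that $\int_\tau^T\|(\ta,u)\|_{H^s}^2dt$ is bounded in terms of the same quantities for every $\tau>0$. Multiplying \eqref{Hs} by $t-\tau/2$ and integrating, we see that $\|(\ta,u)\|_{H^s}$ is controlled, and that the integral bound holds with $s+\alpha/2$ in place of $s$. By \eqref{energy}, this induction starts at $s=\alpha/2$.
\end{proof}

\begin{proposition}\label{short}
Let $\max\{0,1-\alpha\}<\delta<1$ and $b=(1-\delta)/\alpha$. There are $T_0>0$ and $C$, depending only on $\alpha,\delta,\mu,I$, $\|\ta_0\|_{L^2\cap C^\delta}$ and $\|u_0\|_{L^2\cap B^0_{\infty,\infty}}$, such that
\[
t^{1/2}L(t)+\|\ta(t)\|_{C^\delta}+t^b\|\na\ta(t)\|_{L^\infty}\le C\qquad\text{for }0<t\le\min\{T,T_0\}.
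\]
\end{proposition}

\begin{proof}
Let $A_1(t),A_2(t),A_3(t)$ be the suprema over $(0,t]$ of the three terms, and let $t\le1$. Use \eqref{Lip} with $s=\delta$ and $t_1=0$, together with $\|u\|_{L^\infty}\le C\|u\|_{L^2}^{1/2}L^{1/2}$. Use also \eqref{thetaj} with $\beta=1$, $s=\delta$ and $t_1=0$. This gives
\[
A_1\le C_0\big(1+t^{\delta/2}A_1A_2+t^{1/4}A_1^{3/2}\big),\qquad A_2\le C_0\big(1+t^{1/2}A_1A_2\big).
\]
By continuity, $A_1,A_2\le2C_0$ up to a time $T_0$ that depends only on $C_0$ and $\delta$.

Next use \eqref{thetaj} with $\beta=s=1$ and $t_1=t/2$, multiply by $2^j$ and sum. Since
\[
\sum_{j\ge0}2^{j(1-\delta)}e^{-c2^{j\alpha}t}\le Ct^{-b},\qquad\sum_{j\ge0}e^{-c2^{j\alpha}t}\le Ct^{-1/4},
\]
we obtain
\[
\|\na\ta(t)\|_{L^\infty}\le Ct^{-b}A_2+C\int_{t/2}^t(t-t')^{-1/4}L\|\na\ta\|_{L^\infty}\,dt' .
\]
Thus $A_3\le CA_2+Ct^{1/4}A_1A_3$, and we conclude by decreasing $T_0$.
\end{proof}

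\section{Proof of Theorems \ref{main} and \ref{second}}

\subsection{Existence}

Let $(\ta_0^n,u_0^n)\in H^\infty$ be the convolution of the data with a nonnegative mollifier at scale $1/n$. Then $\ta_0^n$ takes its values in $I$, and none of the norms of the data used above increases.

Consider \eqref{Beta} with these data and $\eta=1/n$. Friedrichs' method and the estimate \eqref{Hs} give, in the standard way, a solution $(\ta^n,u^n)\in C^\infty([0,T_n);H^\infty)$ that can be continued as long as its $H^3$ norm stays bounded. By the last assertion of Proposition \ref{smoothing}, $T_n=\infty$.

By \eqref{energy} and the maximum principle, the sequence is bounded in the spaces that define weak solutions. By the equations, its time derivatives are bounded in $L^2_T(H^{-2})$. The Aubin--Lions lemma gives a subsequence that converges to some $(\ta,u)$, weakly-$*$ in those spaces, strongly in $L^2_{loc}([0,\infty)\times\R^2)$, and almost everywhere. In particular $\mu(\ta^n)d(u^n)\rightharpoonup\mu(\ta)d(u)$ in $L^2_T(L^2)$, and $n^{-1}|D|\ta^n\to0$ in distributions. So $(\ta,u)$ is a weak solution of \eqref{B}. We show in the next subsection that every weak solution belongs to $C([0,\infty);L^2)$.

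The function $(3+\la^2)/(4\la)$ decreases on $(0,1]$. By \eqref{lambdaK}, the hypothesis of Theorem \ref{main} is therefore equivalent to $\alpha+\la_K>1$. Under this hypothesis the bounds of Proposition \ref{smoothing} are uniform in $n$. Hence $(\ta,u)\in L^\infty_{loc}((0,\infty);H^s)$ for all $s$, and smoothness in time follows from the equations. If the data are in $H^s$ with $s>2$, then \eqref{Hs} gives a uniform $H^s$ bound on a short initial interval, and Proposition \ref{smoothing} gives it afterwards. This proves (i). Propositions \ref{short} and \ref{smoothing} give \eqref{nearzero}, and Proposition \ref{propdecay} gives (iii).

For Theorem \ref{second}, the H\"older bound follows from \eqref{ubeta}. Since $K_\alpha>1$, there is $m=m(\alpha,\mu)>0$ such that
\[
\max_{[-m,m]}\mu<K_\alpha\min_{[-m,m]}\mu .
\]
By \eqref{sup}, $\|\ta^n(T_*)\|_{L^\infty}\le m$ for $T_*=(C_\alpha\|\ta_0\|_{L^2}/m)^\alpha$. Apply Proposition \ref{smoothing} with initial time $T_*$ and with $[-m,m]$ in place of $I$. The resulting bounds are uniform in $n$, so $(\ta,u)\in C^\infty((T_*,\infty);H^\infty)$.

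\subsection{Uniqueness}

We begin with two facts about an arbitrary weak solution $(\ta^2,u^2)$.

First, $u^2\in L^4_T(L^4)$, so $\p_tu^2\in L^2_T(H^{-1})$. Hence $u^2\in C([0,T];L^2)$, and the velocity equation may be tested against divergence-free fields in $L^2_T(H^1)$.

Second, suppose that $\vartheta\in L^\infty_T(L^2\cap L^\infty)$ solves
\[
\p_t\vartheta+\dv(u^2\vartheta)+|D|^\alpha\vartheta=G\in L^1_T(L^2),\qquad\vartheta|_{t=0}=\vartheta_0\in L^2 .
\]
The spatial mollifications of $\vartheta$ solve the same equation, with mollified data and source, up to a commutator. Since $u^2\in L^2_T(H^1)$ and $\vartheta$ is bounded, this commutator tends to zero in $L^2_T(L^2)$ by the lemma of DiPerna and Lions \cite{DL}. The $L^2$ estimate then shows that the mollifications form a Cauchy family in $C([0,T];L^2)$, and that
\begin{equation}\label{DL}
\|\vartheta(t)\|_{L^2}\le\|\vartheta_0\|_{L^2}+\|G\|_{L^1_t(L^2)} .
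\end{equation}
In particular $\ta^2\in C([0,T];L^2)$.

Now let $(\ta^1,u^1)$ be the solution constructed above under the hypotheses of Theorem \ref{main}(ii), and let $(\ta^2,u^2)$ be any weak solution with the same data. The difference $(\vartheta,v)=(\ta^2-\ta^1,u^2-u^1)$ vanishes at $t=0$ and solves
\[
\left\{\begin{aligned}
&\p_t\vartheta+\dv(u^2\vartheta)+|D|^\alpha\vartheta=-v\cdot\na\ta^1,\\
&\p_tv+u^2\cdot\na v-\dv(2\mu(\ta^2)d(v))+\na(\Pi^2-\Pi^1)\\
&\hspace{3cm}=\vartheta e_2-v\cdot\na u^1+\dv\big(2(\mu(\ta^2)-\mu(\ta^1))d(u^1)\big).
\end{aligned}\right.
\]
Put $U(t)=\|v\|_{L^\infty_t(L^2)}$, and recall that $b=(1-\delta)/\alpha<1$. By \eqref{DL} and \eqref{nearzero},
\[
\|\vartheta(t)\|_{L^2}\le Ct^{1-b}U(t)\qquad\text{for }t\le T .
\]
Test the second equation against $v$. Since $\ta^1$ and $\ta^2$ are bounded, $\mu(\ta^2)$ has a positive lower bound and $|\mu(\ta^2)-\mu(\ta^1)|\le C|\vartheta|$. Using \eqref{nearzero} again, we get
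\begin{align*}
\frac d{dt}\|v\|_{L^2}^2&\le2\|\vartheta\|_{L^2}\|v\|_{L^2}+C\|\na u^1\|_{L^\infty}\|v\|_{L^2}^2+C\|\na u^1\|_{L^\infty}^2\|\vartheta\|_{L^2}^2\\
&\le C\big(t^{1-b}+t^{-1/2}+t^{1-2b}\big)U(t)^2 .
\end{align*}
The coefficient is integrable on $(0,T)$ because $b<1$. Gronwall's lemma gives $U=0$, and then $\vartheta=0$. This completes the proof of Theorems \ref{main} and \ref{second}. \qed

\end{document}
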